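\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\title[Deformation classes of marked elliptic surfaces]{Deformation classes of marked and polarised elliptic surfaces}
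\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to deformation, elliptic surfaces of positive Euler number together with a relative polarisation. The degree, the genus of the base and the multiple fibres are arbitrary. For each value of an explicit set of invariants, the moduli space is connected and its non-isotrivial part is irreducible. If $\chi(\cO_S)\geq5$ and the primitive degree is at least three, a deformation class contains an ample polarisation exactly when its self-intersection is positive.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first question about a moduli space is what its components are. For elliptic surfaces of positive Euler number, viewed as complex manifolds, the answer is classical: the deformation type is given by the genus $g$ of the base, the number $\chi=\chi(\cO_S)$ and the multiplicities of the fibres \cite[Theorem I.7.6]{FM1}. The deformations involved pass through non-algebraic surfaces. Algebraic moduli spaces, such as those of Seiler \cite{Sei2}, need a polarisation, and this breaks each deformation type into infinitely many pieces.

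In this paper we list these pieces. Extending the terminology that Rollenske, Ulivi and Zanardini \cite{RUZ} use in degree two, we call a relatively minimal elliptic fibration $f\colon S\to C$ with an $f$-nef line bundle $L$ of degree $n\geq1$ on the fibres a marked elliptic surface. We work over $\mathbb C$ and assume $\chi\geq1$ throughout.

For $n=1$ one has Weierstrass models at one's disposal \cite{Sei1}. Fibrations over $\PP^1$ without multiple fibres were treated by de Jong and Friedman \cite[Section 4]{dJF}; see also Landesman \cite{Lan}. With multiple fibres, the results known to us concern particular classes, notably Halphen surfaces of index two \cite{MZ} and Enriques surfaces \cite{Knu}. In \cite[Section 8]{RUZ}, explicit equations are used to join two kinds of Enriques surfaces marked in degree two. Compactifications in degree two are studied in \cite{IZ}.

Our first result, Theorem \ref{thm:main}, covers all degrees, genera and multiplicities. Let $V\subset H^2(S,\Z)$ be generated by a general fibre and the reduced multiple fibres, and write $c_1(L)=t\ell_0+v$ with $v\in V$ and $t$ as large as possible. If $p_g>0$, then \emph{$g$, $\chi$, the multiplicities, $n$, $L^2$, $t$ and the class of $v$ in $V/tV$ are a complete set of deformation invariants}. If $p_g=0$, one has to add an orbit of the Weyl group of $E_8$. We determine which values occur. For each of them the non-isotrivial surfaces form an irreducible family, and the entire moduli space is irreducible if and only if $g\leq4\chi$. As consequences, we count the components, and we show that non-isotrivial polarised elliptic surfaces of Kodaira dimension one are deformation equivalent exactly when they are symplectomorphic.

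The second result, Theorem \ref{thm:ample}, says which classes contain an ample $L$. This is a question of the same nature as Nagata's conjecture, since one has to exclude negative curves of all degrees on a very general surface. We prove that \emph{for $\chi\geq5$ and $n/t\geq3$ the only condition is $L^2>0$}. In this range we thus obtain the full list of moduli spaces of non-isotrivial polarised elliptic surfaces, as one has for K3 surfaces.

In Section \ref{sec:marked} we use Kodaira's twists, which also appear in \cite{dJF}, to turn any deformation of $S$ into a deformation of $(S,L)$. The classification then becomes a problem about monodromy. L\"onne \cite{Lo1,Lo2} computed the monodromy on $H^2$ modulo torsion for $p_g>0$. We need the torsion and the case $p_g=0$ as well, and for irreducibility we may only use surfaces with the simplest singular fibres. Sections \ref{sec:nodal} and \ref{sec:monodromy} provide this, using several of L\"onne's ideas, and Section \ref{sec:classification} completes the classification. In Section \ref{sec:ample} we prove ampleness by degenerating to a chain of K3 surfaces. Section \ref{sec:examples} contains examples, including degree two and Enriques surfaces.

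\section{Generalities on elliptic surfaces, their twists and their lattices}

Here we fix notation and collect the classical facts that we use.

\subsection{Elliptic surfaces}

\begin{defin}
An \textbf{elliptic surface} is a smooth compact complex surface $S$, not necessarily algebraic, with a relatively minimal genus one fibration $f\colon S\to C$ and $\chi=\chi(\cO_S)\geq1$. Its multiple fibres $m_1F_1,\dots,m_kF_k$, over the points $p_1,\dots,p_k$, are numbered. Its \textbf{type} is $(g,\chi;m_1,\dots,m_k)$, where $g=g(C)$. It is \textbf{nodal} if all singular fibres are of type $I_1$ or $m_iI_0$, and \textbf{isotrivial} if its $j$-function is constant.
\end{defin}

We write $F$ for a general fibre and $m$ for the least common multiple of the $m_i$. The line bundle $\lambda=(R^1f_*\cO_S)^{-1}$ has degree $\chi$, and by \cite[Section V.12]{BHPV}
\[
K_S=f^*(K_C+\lambda)+\textstyle\sum(m_i-1)F_i,\qquad q(S)=g,\qquad p_g(S)=\chi+g-1.
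\]
The Jacobian $J$ of $S$ is given by Weierstrass data $(A,B)\in H^0(\lambda^4)\oplus H^0(\lambda^6)$.

A \textbf{family} of elliptic surfaces is a morphism $f\colon\cS\to\cC$ of smooth proper spaces over a base, whose members are elliptic surfaces, and whose multiple fibres are given by sections $p_i$ of $\cC$ and relative Cartier divisors $\mathcal F_i$ with $f^*p_i=m_i\mathcal F_i$. A \textbf{path} of surfaces is a finite concatenation of paths in the bases of families over complex manifolds, with isomorphisms at the junctions. It induces a parallel transport on cohomology. In a family of surfaces with rational double points, the singularities can be resolved simultaneously after a local finite base change \cite{Bri}. We use this without further comment.

\subsection{Twists and logarithmic transformations}\label{sec:twists}

Local sections of $\lambda^{-1}$ are vertical vector fields on $S$, and their flows are translations of the fibres. Let $D\subset C$ be a small disc over which $f$ is smooth, and let $\alpha$ be a section of $\lambda^{-1}$ on $D$ with a pole at the centre. Regluing $f^{-1}(D)$ by $\exp\alpha$ gives the \textbf{twist} $S^\alpha$. It has the same Jacobian and the same fibres as $S$. We identify the cohomology of $S^\alpha$ with that of $S$ along the path $S^{s\alpha}$, $0\leq s\leq1$. The twist and this identification depend only on the class of $\alpha$ in $H^1(C,\lambda^{-1})$, and every class is represented on the given disc.

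A logarithmic transformation of $J$ along a smooth fibre $E$ depends on an element $\nu\in H_1(E,\Q)$. The multiplicity of the new fibre is the order of the torsion point of $E$ defined by $\nu$, which we allow to be one. The reduced new fibre has first homology $H_1(E,\Z)+\Z\nu$. A small loop around $E$ in the zero section becomes homologous to $\pm\nu$ in a neighbourhood of the new fibre.

\begin{prop}[{Kodaira; see \cite[Sections I.5--I.7]{FM1}}]\label{prop:kodaira}
If all $F_i$ are smooth, then $S$ is a twist of a surface obtained from $J$ by logarithmic transformations at the $p_i$. Up to twist, the latter depends only on $J$, the $p_i$ and the resulting points $P_i\in J_{p_i}$ of order $m_i$. Both operations can be performed locally in families.
\end{prop}

In particular, a deformation or a path of the data $(J,p_i,P_i)$ lifts to one of $S$.

\subsection{Lattices}\label{sec:lattices}

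Put $H=H^2(S,\Z)$ and $\Lambda=\{x\in H\mid x\cdot F=0\}$. Let $V\subset\Lambda$ be generated by $F$ and the $F_i$. The only relations among these are $m_iF_i=F$, because $\Pic^0S=f^*\Pic^0C$ and $\cO_{F_i}(F_i)$ has order $m_i$. Thus $V$ depends only on the type.

By \cite[Section II.2]{FM1}, the torsion subgroup $T$ of $H$ has order $m_1\cdots m_k/m$, and $F$ has divisibility $m$ in $H/T$. Hence $V=T\oplus\Z\kappa$, where $\kappa$ is primitive and numerically equal to $F/m$. It follows that $H/V$ is free and dual to $\Lambda/T$. The lattice $W=\Lambda/V$ is unimodular, and it is even because $K_S\in V$. Its signature gives
\[
W\cong U^{2p_g}\oplus E_8(-1)^{\chi},
\]
where $U$ is the hyperbolic plane.

A \textbf{root} is an element $r$ of $\Lambda$ or $W$ with $r^2=-2$. It defines the reflection $s_r(x)=x+(x\cdot r)r$ of $H$ or $W$. Both $W$ and $\Lambda$ are generated by roots. For $u,w$ in $\Lambda$ or $W$ with $u^2=u\cdot w=0$, we have the transvection
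\[
E_{u,w}(x)=x+(x\cdot u)w-(x\cdot w)u-\tfrac12w^2(x\cdot u)u.
\]
For isometries $\gamma$ and roots $r$ orthogonal to $u$, direct computation gives
\begin{equation}\label{eq:transvections}
E_{u,w}E_{u,w'}=E_{u,w+w'},\qquad \gamma E_{u,w}\gamma^{-1}=E_{\gamma u,\gamma w},\qquad E_{u,r}=s_{r+u}s_r.
\end{equation}

\begin{prop}[{Eichler; see \cite[Proposition 3.3]{GHS}}]\label{prop:eichler}
Let $p_g>0$, and let $u,u^*\in W$ be isotropic with $u\cdot u^*=1$. The group generated by all $E_{u,w}$ and all $E_{u^*,w}$ is transitive on the primitive vectors of $W$ of any given square.
\end{prop}

As $u^\perp$ and $(u^*)^\perp$ are generated by roots, the same is true of the group generated by all reflections of $W$. If $p_g=0$, the reflections generate $O(W)$, the Weyl group of $E_8$. In both cases they permute the roots of $W$ transitively.

\section{Marked elliptic surfaces and their invariants}\label{sec:marked}

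\begin{defin}
A \textbf{marked elliptic surface} of degree $n\geq1$ is an elliptic surface with an $f$-nef line bundle $L$ such that $L\cdot F=n$. It is \textbf{polarised} if $L$ is ample. Two marked surfaces are \textbf{deformation equivalent} if they are joined by a chain of families with line bundles, over connected bases, all of whose members are marked surfaces. The definition for polarised surfaces is analogous.
\end{defin}

Let $\ell\in H$ have degree $n=\ell\cdot F>0$, and put $a=\ell\cdot\kappa=n/m$. The \textbf{divisibility} $t$ of $\ell$ is the divisibility of its image in $H/V$. It divides $a$, and we call $n/t$ the \textbf{primitive degree}. If we write $\ell=t\ell_0+v$ with $v\in V$, then the class of $v$ in $V/tV$ is well defined, because $H/V$ is free. We call it the \textbf{residue}. Finally, choose $e\in H$ with $e\cdot\kappa=1$. The class
\[
w(\ell)=[\ell-ae]\in W/aW
\]
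does not depend on $e$.

\begin{defin}\label{def:invariants}
The \textbf{invariants} of $\ell$ are the type of $S$, the degree $n$, the square $\ell^2$, the divisibility and the residue. If $p_g=0$, they also include the Weyl group orbit of $w(\ell)$ in $E_8/aE_8$. The invariants of a marked surface are those of $c_1(L)$.
\end{defin}

They are preserved by parallel transport. The next lemma, a form of Kodaira's criterion for a twist to be algebraic, shows that it costs nothing to require that $\ell$ is a Chern class.

\begin{lem}\label{lem:twist}
Let $x\in H$. Identify the holomorphic two-forms $\Omega$ on $S$ and on $S^\alpha$ with $H^0(K_C+\lambda)$. With a suitable normalisation of the Serre duality pairing,
\[
\int_{S^\alpha}x\wedge\Omega=\int_Sx\wedge\Omega+(x\cdot F)\langle\alpha,\Omega\rangle .
\]
Hence, if $\ell\cdot F>0$, there is a unique $\alpha\in H^1(C,\lambda^{-1})$ such that $\ell$ is the Chern class of a line bundle on $S^\alpha$.
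\end{lem}

\begin{proof}
The contraction of $\Omega$ with $\alpha$ is $f^*\beta$ for a meromorphic one-form $\beta$ on $D$. Let $\rho$ be a smooth function on $D$ that is $0$ near the centre and $1$ near the boundary. The identification of cohomology is induced by the diffeomorphism $\phi\colon S\to S^\alpha$ that equals $\exp(\rho\alpha)$ over $D$ and the identity elsewhere. By Cartan's formula, $\phi^*\Omega=\Omega+f^*(d\rho\wedge\beta)$. The last term pairs with $x$ to give $(x\cdot F)\int_Dd\rho\wedge\beta=2\pi i\,(x\cdot F)\operatorname{Res}\beta$. This proves the formula. A class is a Chern class if and only if it pairs to zero with all $\Omega$, so the second claim follows from Serre duality.
\end{proof}

We denote this twist by $S[\ell]$.

\begin{prop}\label{prop:straighten}
Let $S_b$ be a family of elliptic surfaces over a manifold, and let $\ell_b$ be a locally constant class of positive degree. Locally on the base, the surfaces $S_b[\ell_b]$ form a family carrying a line bundle of class $\ell_b$.
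\end{prop}

\begin{proof}
Choose a local section of $\cC$ over which the fibres are smooth. The dimension $h^1(\lambda_b^{-1})=p_g$ is constant. We can therefore choose $p_g$ principal parts along the section that give a basis of $H^1(\lambda_b^{-1})$ for all nearby $b$. By Lemma \ref{lem:twist}, the coordinates of the required $\alpha_b$ solve an invertible linear system with holomorphic coefficients. So the twists form a family $\cS'$ over a ball. Since $q$ and $p_g$ are constant, $H^2(\cS',\cO)$ is the space of sections of a vector bundle with fibres $H^2(S_b[\ell_b],\cO)$. The image of $\ell$ in it vanishes, and the exponential sequence gives the line bundle.
\end{proof}

As $\Pic^0S$ is connected, the choice of a line bundle with given Chern class does not affect the deformation class. Thus \emph{a small deformation of the surface underlying $(S,L)$ gives, after twisting, a small deformation of $(S,L)$}. Note here that $f$-nefness and $f$-ampleness are open conditions in positive degree. They are also preserved along families in which the types of the singular fibres are constant.

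\begin{prop}\label{prop:existence}
Fix a type. The invariants of marked surfaces of this type are those of the classes of positive degree in $H$. Each of them is realised by an $f$-ample marking on a twist of any given surface with irreducible fibres. Explicitly:
\begin{enumerate}
\item If $p_g>0$, they are the invariants of $t\ell_0+v$, where $t\geq1$ and $v\in V$ are arbitrary and $\ell_0$ has divisibility one. The degree $n_0$ and the square of $\ell_0$ are subject only to
\[
m\mid n_0,\qquad \ell_0^2\equiv n_0(\chi+k)+\textstyle\sum n_0/m_i\pmod 2.
\]
\item If $p_g=0$, then for each $a\geq1$ every element of $W/aW$ occurs as $w(\ell)$, and $\ell$ may be changed by any element of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
By Section \ref{sec:lattices}, the pair $V\subset H$ with its intersection form depends only on the type, the parity of $e^2$ being that of $K_S\cdot e$. So the first claims follow from Lemma \ref{lem:twist}. The congruence in (i) says $\ell_0^2\equiv K_S\cdot\ell_0$. Conversely, let $u,u^*\in\Lambda$ be isotropic and orthogonal to $e$, with $u\cdot u^*=1$. The classes $(n_0/m)e+u+ju^*$, $j\in\Z$, have divisibility one and realise all squares of one parity. Part (ii) is clear.
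\end{proof}

Families over schemes with an $f$-ample marking are locally projective. By the theory of Hilbert schemes they form an algebraic stack, locally of finite type, from which the analytic families are locally induced. We denote by $\cM(I)$ the open and closed substack with invariants $I$.

\section{Deformations to nodal surfaces}\label{sec:nodal}

In this section we show that every marked surface can be deformed to a nodal one, and we study the nodal locus.

\subsection{Non-isotrivial surfaces}

The following gluing argument is in the spirit of Moishezon \cite{Moi} and is also used in \cite{Lo2}.

\begin{lem}\label{lem:gluing}
Let $S$ be non-isotrivial. Suppose that we are given deformations, over a ball, of the fibration over finitely many disjoint discs in $C$. After shrinking, they extend to a deformation of $S$ that is constant over the complement of the discs. The same holds for Weierstrass fibrations with their zero sections.
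\end{lem}

\begin{proof}
Near the boundary of each disc choose an annulus on which $f$ is smooth and $j$ is an immersion omitting $0$ and $1728$. For small values $b$ of the parameter, there is on a slightly smaller annulus a unique map $h_b$ close to the identity with $j_b\circ h_b=j$. The product of the annulus and the ball is Stein and homotopic to a circle, so the deformed fibration has a section over it. Two families of elliptic curves with the same $j\neq0,1728$ differ by a quadratic character. Here the character is trivial, because it is so for $b=0$. Thus $h_b$ lifts to an isomorphism of fibrations that is the identity for $b=0$, and we glue along it.
\end{proof}

\begin{lem}\label{lem:perturb}
A non-isotrivial elliptic surface has arbitrarily small nodal deformations.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gluing}, the question is local on $C$. Near a non-multiple fibre we have a Weierstrass model. We replace $(A,B)$ by $(A+\eps_1,B+\eps_2)$. For general $\eps_i$ this map is transverse to the discriminant curve and misses its cusp, so only fibres of type $I_1$ remain.

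Consider a fibre of type $m_iI_b$ with $b>0$. Extracting a root $s$ of order $m_i$ of the coordinate on the base and normalising gives an \'etale $\mu_{m_i}$-cover $Y$. Its central fibre is a cycle of $m_ib$ rational curves. The semiuniversal deformation of this cycle can be chosen equivariantly \cite{Rim}. Its coordinates are the smoothing parameters of the nodes, and these are permuted freely. So $Y$ is induced by an equivariant map, which amounts to $b$ functions $x_1(s),\dots,x_b(s)$. Each has a simple zero at the origin, because $Y$ is smooth. Replace $x_l$ by $x_l-\eps_l$ and divide by $\mu_{m_i}$, which still acts freely. For general $\eps_l$ we obtain one fibre $m_iI_0$ and $b$ fibres $I_1$.
\end{proof}

\subsection{Isotrivial surfaces}

We call $(C,\lambda)$ \textbf{hyperelliptic} if $\lambda=\cO_C(\chi p)$ for a ramification point $p$ of a double cover $C\to\PP^1$. Such pairs exist for all $g$ and $\chi$, and $\lambda^2$ is then the pullback of $\cO_{\PP^1}(\chi)$.

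\begin{lem}\label{lem:isotrivial}
An isotrivial marked surface $(S,L)$ is deformation equivalent to a non-isotrivial one. If $L$ is $f$-ample, it can be kept so. If $g\leq4\chi$, an arbitrarily small deformation suffices.
\end{lem}

\begin{proof}
As $j$ has no poles, all $F_i$ are smooth. By Propositions \ref{prop:kodaira} and \ref{prop:straighten}, it is enough to deform the Jacobian, using only small deformations and families with constant fibre types.

If $h^0(\lambda^4)\geq1$ and $h^0(\lambda^6)\geq2$, then a general small perturbation of $(A,B)$ has non-constant $A^3/B^2$. This applies if $g\leq4\chi$, by Riemann--Roch, and if $(C,\lambda)$ is hyperelliptic.

In general, $(A,B)$ has the form $(0,Q)$, $(Q,0)$ or $(c_1Q^2,c_2Q^3)$, where $Q$ is a section of $\lambda^d$ with $d=6$, $4$ or $2$. Moving the zeros of $Q$ slightly, and $\lambda$ with them, we may assume that they are simple. The triples $(C,\operatorname{div}Q,\lambda)$ with reduced divisor form a covering space of the moduli space of curves with $d\chi$ unordered points. This covering is connected, since moving one point around a loop changes $\lambda$ by the corresponding $d$-torsion point of $\Pic^0C$. The fibre types are constant on it, and it contains triples with $(C,\lambda)$ hyperelliptic.
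\end{proof}

\subsection{The nodal locus}

Write $\tau$ for the multivalued period map from $C$ to the upper half plane. We call a nodal Jacobian surface \textbf{generic} if the critical points of $\tau$ are simple and their $j$-values are distinct and different from $0$ and $1728$.

\begin{prop}\label{prop:connected}
Any two nodal surfaces of the same type are joined by a path of nodal surfaces.
\end{prop}

\begin{proof}
We begin with Jacobian surfaces; compare \cite{Sei1} and \cite[Section I.4]{FM1}. Let $\cW$ be the stack of minimal Weierstrass data $(C,\lambda,A,B)$ with non-constant $j$. Deformations are governed by the two-term complex $\operatorname{At}(\lambda)\to\lambda^4\oplus\lambda^6$, where $\operatorname{At}$ is the Atiyah algebra. The determinant of this map is a non-zero constant times $2A\,dB-3B\,dA\neq0$. So the cokernel is torsion, the second hypercohomology vanishes, and $\cW$ is smooth. Generic surfaces are dense in $\cW$, by Lemma \ref{lem:gluing} applied at the singular fibres and at the critical points of $\tau$.

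For a generic surface, $j$ has degree $12\chi$. All ramification indices are $3$ over $0$ and $2$ over $1728$, and there are $10\chi+2g-2$ further simple branch points. Conversely, such a cover, unbranched over $\infty$, determines the surface up to the choice of a square root $\lambda$ of $\cO(\operatorname{div}B-\operatorname{div}A)$. In particular,
\begin{equation}\label{eq:dimW}
\dim\cW=10\chi+2g-2.
\end{equation}

The monodromy group of $j$ is the symmetric group. Indeed, its transpositions generate the product of the symmetric groups of a system of blocks. On the set of blocks, the two special monodromies are mutually inverse and have coprime orders, so there is only one block. By Wajnryb's theorem \cite{Waj}, the covers of $\PP^1$ with full symmetric monodromy, two branch points of given ramification types and a given number of simple branch points form a connected family. Thus $\cW$ is connected up to tensoring $\lambda$ with $2$-torsion bundles.

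Now $\cW$ contains a surface with a fibre $I_0^*$: take a hyperelliptic pair and general $A,B$ pulled back from $\PP^1$ that vanish to orders $2$ and $4$ at $p$. By a quadratic twist we can move this fibre to a point $p'$, replacing $\lambda^2$ by $\lambda^2(p'-p)$. Moving $p'$ around loops tensors $\lambda$ with all $2$-torsion bundles. So $\cW$ is connected, hence irreducible, and its nodal locus is connected.

A nodal Jacobian fibration has monodromy group $SL_2(\Z)$. It suffices to see this in one example. A general small perturbation of $(0,B)$, where $B$ has simple zeros on a hyperelliptic pair, splits each cuspidal fibre into two nodal ones whose vanishing cycles form a basis. Hence, by moving $p_i$, we can carry $P_i$ to any other point of order $m_i$. The general case now follows from Proposition \ref{prop:kodaira}.
\end{proof}

\begin{prop}\label{prop:smooth}
The nodal locus of $\cM(I)$ is smooth, and its members depend on $10\chi+3g+k-2$ moduli.
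\end{prop}

\begin{proof}
Let $\Sigma\subset C$ be the set of the $12\chi+k$ critical values. Locally on $S$, the map $f$ is $x$, $xy$ or $x^{m_i}$. By the Morse lemma and the definition of a family, an infinitesimal deformation determines a deformation of $(C,\Sigma)$ and has the same local forms. For a fixed deformation of $(C,\Sigma)$, the deformations of $(S,L)$ are therefore governed by the relative Atiyah algebra
\[
0\to\cO_S\to\cA\to f^*\lambda^{-1}\to0.
\]

Given a small extension of Artin rings, first lift $(C,\Sigma)$. The obstruction to lifting $(S,L)$ over it lies in $H^2(S,\cA)=H^1(C,R^1f_*\cA)$. Changing the first lift changes the obstruction through the map induced on $H^1$ by the Kodaira--Spencer map $T_C(-\Sigma)\to R^1f_*\cA$. On a smooth fibre the extension $\cA$ does not split, because $n\neq0$. Hence $H^1(F,\cA|_F)=H^1(F,T_F)$. As $j$ is not constant, the Kodaira--Spencer map has torsion cokernel, and so it is surjective on $H^1$. The obstruction can thus be removed.

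The stack has dimension $-\chi(\cA)-\chi(T_C(-\Sigma))=10\chi+3g+k-3$. The automorphism groups have dimension one, coming from the scalars on $L$.
\end{proof}

\section{The monodromy of nodal surfaces}\label{sec:monodromy}

For a nodal surface $S$, let $\Gamma$ be the group of automorphisms of $H$ given by closed paths of nodal surfaces. It fixes $V$ pointwise. Let $\bar\Gamma$ be its image in $O(W)$. By Proposition \ref{prop:connected}, we may study these groups on any nodal surface of the given type. When two $I_1$ fibres collide and the surface acquires an ordinary double point, the Picard--Lefschetz formula shows that the reflection in the vanishing cycle lies in $\Gamma$.

\subsection{Jacobian surfaces}

\begin{lem}\label{lem:jacobian}
For a nodal Jacobian surface, every reflection in a root of $W$ is induced by a closed path of nodal Jacobian surfaces.
\end{lem}

\begin{proof}
In this proof, $\bar\Gamma$ refers to paths of Jacobian surfaces. Let $g=0$. The Weierstrass data form a vector space, so loops of smooth Weierstrass fibrations can be pushed into the nodal locus. The claim is then \cite[Proposition 1]{Lo1} for $\chi\geq2$; see also \cite[Section 4]{dJF}. For $\chi=1$ it is the monodromy of the singularity $E_8$.

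For $g>0$ we move the branch points of a double cover, as in \cite{Lo2}. Take a generic surface $J_0$ over $\PP^1$ with the given $\chi$, with lattice $W_0$. Let $c$ be a critical point of $\tau$, with fibre $E$. Near $c$, the surface $J_0$ is the pullback of the universal elliptic curve to the disc $z^2=\tau-\tau(c)$. Replace this disc by the bordered curve
\[
z^2=\textstyle\prod_{i=1}^{2g+1}(\tau-\tau(c)-\eps_i)
\]
with small distinct $\eps_i$. We obtain a nodal surface over a curve $C$ of genus $g$, and an orthogonal decomposition
\[
W=W_0\oplus\bigl(H_1(C,\Z)\otimes H_1(E,\Z)\bigr).
\]
These handles, and the decomposition, can be carried along any path of pairs $(J_0,c)$ in which $c$ remains a simple critical point.

\emph{Step 1: $s_\delta\in\bar\Gamma$ for each root $\delta\in W_0$.} Take a surface over $\PP^1$ with one fibre $I_3$, all other singular fibres nodal and only simple critical points of $\tau$. Using Lemma \ref{lem:gluing}, deform the Tate parameter $q=e^{2\pi i\tau}$ near the fibre $I_3$ to $(s-x_1)(s-x_2)(s-x_3)$. This family has a simultaneous resolution, so $W_0$ is constant on it. By the case $g=0$, a path from $J_0$ to a member of this family carries $\delta$ to the root that vanishes along $x_1=x_2$. If the path is general, then $c$ remains simple. The two critical points of the cubic are exchanged by a loop around the locus where they coincide. So we may let $x_1$ and $x_2$ collide while $c$ stays away from the collision. Carrying the handles along gives the claim.

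\emph{Step 2: $E_{\gamma\otimes\eta,w}\in\bar\Gamma$ for all $\gamma\in H_1(C,\Z)$, all primitive $\eta\in H_1(E,\Z)$ and all $w\in W_0$.} The Hurwitz space of the maps $j$ covers the space of their branch points. We can therefore move $\tau(c)$ close to the cusp where $\eta$ vanishes, keeping the other branch points fixed. The surface with handles is then locally the pullback of the Tate curve to a double cover $z^2=\prod(q-q_i)$ of the $q$-disc. It has two nodal fibres over $q=0$, with vanishing cycle $\eta$.

An arc that joins these two points and avoids the handles carries a sphere, whose class is a root $\delta\in W_0$. Now choose disjoint arcs from the $q_i$ to $0$, and move one $q_i$ along its arc. The vanishing sphere lies over the preimage of the arc, so its class is $\delta+\gamma_i\otimes\eta$ for some $\gamma_i$. The differences $\gamma_i-\gamma_l$ are the lifts of arcs between branch points, and hence generate $H_1(C,\Z)$.

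Put $u_i=\gamma_i\otimes\eta$. By Step 1 and \eqref{eq:transvections}, we have $E_{u_i,\delta}\in\bar\Gamma$. Conjugating by reflections of $W_0$ and multiplying, we get $E_{u_i,w}\in\bar\Gamma$ for all $w\in W_0$. Since
\[
E_{u_i,w}(\delta+\gamma\otimes\eta)=\delta+\bigl(\gamma-(\delta\cdot w)\gamma_i\bigr)\otimes\eta
\]
and $W_0$ is unimodular, all roots $\delta+\gamma\otimes\eta$ are conjugate to $\delta$. Their reflections thus lie in $\bar\Gamma$, and we repeat the argument with $\gamma$ in place of $\gamma_i$.

\emph{Step 3: conclusion.} Products of symplectic bases give a basis of $H_1(C,\Z)\otimes H_1(E,\Z)$ consisting, up to sign, of hyperbolic pairs. Let $u,u'$ be orthogonal members of this basis, and choose $w,w'\in W_0$ with $w\cdot w'=1$. Conjugating $E_{u,w}$ by $E_{u',w'}$ gives $E_{u,w-u'}$. Therefore $E_{u,u'}\in\bar\Gamma$, and so $E_{u,y}\in\bar\Gamma$ for all $y\in u^\perp$. By Proposition \ref{prop:eichler}, the group $\bar\Gamma$ is transitive on roots. By Step 1 it contains all reflections.
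\end{proof}

\subsection{Multiple fibres}

\begin{prop}\label{prop:monodromy}
For every nodal surface, $\Gamma$ contains $s_r$ for all roots $r\in\Lambda$, and $E_{v,w}$ for all $v\in V$ and $w\in\Lambda$.
\end{prop}

\begin{proof}
Remove from $S$ the fibres at which the operations of Proposition \ref{prop:kodaira} take place. The remaining open set $S^\circ$ is also an open set of $J$. For either surface, the image of $H_2(S^\circ,\Z)$ is $\Lambda$, by the exact sequence of the pair. So both lattices $W$ are the quotient of $H_2(S^\circ,\Z)$ by its radical. A closed path of Jacobians lifts to a path starting at $S$. We close it up by moving the $(p_i,P_i)$ and twisting, with $J$ fixed, which does not affect $W$. By Lemma \ref{lem:jacobian}, the group $\bar\Gamma$ contains all reflections.

Put $F_0=F$ and $m_0=1$. We claim that for each $0\leq i\leq k$ there is a root $r$ with $s_r,s_{r+F_i}\in\Gamma$. The idea is taken from \cite{Lo1}. Let $J$ have two nodal fibres at $s=\pm\eps$ that are about to collide. Let $\eta$ be their common vanishing cycle, and let $\delta$ be the vanishing class of the collision. Complete $\eta$ to a basis $\eta,\eta'$ of the homology of the fibre over $s=0$. Perform there the logarithmic transformation with $\nu=\eta'/m_i$, and perform the remaining ones far away.

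In $J$, the class $\delta$ is represented by spheres over the upper and the lower half circle from $-\eps$ to $\eps$. They define roots $r_+,r_-$ on $S$. Each is a vanishing cycle: move the transformed fibre away through the opposite half plane, and then let $\eps$ tend to $0$. The difference $r_+-r_-$ is the torus obtained by moving $\eta$ along a small loop around $s=0$ in the zero section. Its class is $\pm\nu\wedge\eta=\pm F_i$, because $\nu,\eta$ is a basis of $H_1(F_i,\Z)$. This proves the claim.

By \eqref{eq:transvections}, the set of $w\in\Lambda$ with $E_{F_i,w}\in\Gamma$ is a $\Gamma$-invariant subgroup containing a root. It therefore maps onto $W$. The set of roots $r\in\Lambda$ with $s_r\in\Gamma$ is non-empty and $\Gamma$-invariant, so it maps onto the roots of $W$. It is stable under translation by $V$, because $E_{F_i,w}(r)=r-(r\cdot w)F_i$ and $W$ is unimodular. Hence it contains all roots. The last assertion follows from \eqref{eq:transvections}, since roots generate $\Lambda$.
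\end{proof}

\section{The classification of marked elliptic surfaces}\label{sec:classification}

\begin{lem}\label{lem:orbits}
On a nodal surface, two classes $\ell,\ell'\in H$ of positive degree with the same invariants lie in one orbit of $\Gamma$.
\end{lem}

\begin{proof}
Write $\ell=t\ell_0+v$ and $\ell'=t\ell_0'+v$ with the same $v$. Then $\ell_0$ and $\ell'_0$ have the same invariants, so we may assume $t=1$.

We first arrange that $w(\ell)=w(\ell')$. For $p_g=0$ this is possible by the definition of the invariants. For $p_g>0$, identify $W$ with the orthogonal complement of $e$ and $\kappa$ in $H/T$, and write $\ell=ae+b\kappa+w$ there. As $t=1$, the vector $w$ is congruent modulo $aW$ to a primitive vector $w_1$. We have
\[
w_1^2\equiv w^2\equiv\ell^2-a^2e^2\pmod{2a}.
\]
By Proposition \ref{prop:eichler}, the group $\bar\Gamma$ moves $w_1$ to $u+\frac12w_1^2u^*$ for a fixed hyperbolic pair $u,u^*$. The class of this vector modulo $aW$ depends only on $\ell^2$, as required.

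The transvection $E_{\kappa,y}$ changes $\ell$ by $ay$ modulo $V$. So we may further assume that $v'=\ell'-\ell$ lies in $V$. From $\ell^2=\ell'^2$ we get $\ell\cdot v'=0$. Since $\ell$ is primitive in the dual $H/V$ of $\Lambda/T$, there is $y\in\Lambda$ with $\ell\cdot y=-1$. Then $E_{v',y}(\ell)=\ell'$.
\end{proof}

\begin{thm}\label{thm:main}
Two marked elliptic surfaces are deformation equivalent if and only if they have the same invariants, in the sense of Definition \ref{def:invariants}. For each set of invariants $I$ listed in Proposition \ref{prop:existence}:
\begin{enumerate}
\item $\cM(I)$ is non-empty and connected;
\item its non-isotrivial locus is irreducible and has $10\chi+3g+k-2$ moduli;
\item $\cM(I)$ is irreducible if and only if $g\leq4\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
The invariants are constant in families. Let $(S,L)$ and $(S',L')$ have the same invariants. By Lemmas \ref{lem:perturb} and \ref{lem:isotrivial} and Proposition \ref{prop:straighten}, we may assume that both are nodal, and this reduction preserves $f$-ampleness. By Proposition \ref{prop:connected} and Lemma \ref{lem:orbits}, there is a path $S_b$ of nodal surfaces from $S$ to $S'$ whose parallel transport $\ell_b$ carries $c_1(L)$ to $c_1(L')$.

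Replace each $S_b$ by $S_b[\ell_b]$. By Proposition \ref{prop:straighten} and compactness, these surfaces lie in a finite chain of families with line bundles. The line bundles are $f$-ample, because all fibres are irreducible. The end points are unchanged, by the uniqueness in Lemma \ref{lem:twist}. This proves the first assertion and (i).

It also shows that the nodal locus of $\cM(I)$ is connected. This locus is smooth by Proposition \ref{prop:smooth}, hence irreducible. By Lemma \ref{lem:perturb} it is dense in the non-isotrivial locus, which gives (ii). If $g\leq4\chi$, it is dense in $\cM(I)$ by Lemma \ref{lem:isotrivial}.

Let $g>4\chi$. The Weierstrass data $(C,\lambda,0,B)$, where $B$ has simple zeros, have $3g-3+6\chi$ moduli. If $H^0(\lambda^4)$ were non-zero for all of them, then perturbing $A$ would give $\dim\cW\geq3g-2+6\chi$, contrary to \eqref{eq:dimW}. So there is such a surface with $H^0(\lambda^4)=0$. Its fibres are irreducible, so by Proposition \ref{prop:existence} it is the Jacobian of a member of $\cM(I)$. By semicontinuity, all nearby members have $j=0$. Thus $\cM(I)$ is reducible.
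\end{proof}

If the multiple fibres are not numbered, the residue has to be taken modulo permutations of fibres of equal multiplicity. We now turn to polarised surfaces.

\begin{cor}\label{cor:polarised}
The non-isotrivial polarised surfaces with given invariants form an irreducible or empty stack. Two polarised surfaces with the same invariants are deformation equivalent as polarised surfaces if both are non-isotrivial, or if $g\leq4\chi$, or if $L^2>n^2\chi$.
\end{cor}

\begin{proof}
Ampleness is a Zariski open condition, which settles all but the last case. For that case we show that every $f$-ample $L$ with $L^2>n^2\chi$ is ample. Let $R$ be an irreducible curve with $R\cdot F=x>0$. On its normalisation, the ramification indices over $p_i$ are divisible by $m_i$. The Hurwitz formula and adjunction then give $R^2\geq-x\chi$. The Hodge index theorem gives $(xL-nR)^2\leq0$. Hence $2n\,L\cdot R\geq xL^2-n^2\chi>0$, and Nakai's criterion applies.
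\end{proof}

A K\"ahler form in the class $c_1(L)$ makes a polarised surface a symplectic manifold. For surfaces of general type, this structure does not determine the deformation class \cite{Cat}. In our situation it does.

\begin{cor}\label{cor:symplectic}
Let $(S,L)$ and $(S',L')$ be polarised elliptic surfaces of Kodaira dimension one, satisfying one of the three conditions of Corollary \ref{cor:polarised}. They are deformation equivalent, for some numbering of the multiple fibres, if and only if there is a symplectomorphism matching $c_1(L)$ and $c_1(L')$.
\end{cor}

\begin{proof}
One direction is Moser's theorem. Conversely, a symplectomorphism preserves $g$, $\chi$ and the canonical class. Hence it preserves $V$, the saturation of $\Z K_S$. It also preserves the Seiberg--Witten invariants, indexed by $H$ through the canonical $\mathrm{Spin}^c$ structure and taken in the chamber of the symplectic form if $p_g=0$. For $dF+\sum a_iF_i$ with $0\leq a_i<m_i$, the invariant is zero if $d<0$, and it is $(-1)^d\binom{2g-2+\chi}{d}$ otherwise \cite[Proposition 4.4]{FM2}.

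If there is no multiple fibre, put $k=1$ and $F_1=F$. In all cases, the classes in $V$ with non-zero invariant generate the monoid spanned by the $F_i$. Its indecomposable elements are the $F_i$, so these are preserved up to order. The relation $K_S+\sum F_i=(2g-2+\chi+k)F$ has a positive coefficient, so it determines the $m_i$. Thus all invariants agree, and Corollary \ref{cor:polarised} applies.
\end{proof}

\section{Ample markings}\label{sec:ample}

We now determine when $\cM(I)$ contains a polarised surface. We degenerate to a union of surfaces whose nef cones can be computed. Degenerations of the base curve were used in \cite[Section 5]{dJF} to study the bundle $f_*L$. Ours are twisted in the sense of Abramovich and Vistoli \cite{AV}, which is what allows arbitrary multiple fibres. Fix $n\geq3$ for the two constructions below.

\subsection{K3 blocks}

\begin{construction}\label{con:block}
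Let $J$ be a very general Jacobian elliptic K3 surface with one or two fibres of type $I_0^*$, which we call its \textbf{ends}. Each end has a central component and four \textbf{outer} ones. The Weierstrass form shows that these surfaces form an irreducible family, that the $j$-values at the ends vary independently, and that $j$ is a local coordinate there. By the surjectivity of the period map, the N\'eron--Severi lattice of $J$ is the sum of $U$ and one copy of $D_4(-1)$ for each end, and its orthogonal complement contains a hyperbolic pair $u,u^*$.

At each end choose a number $d\in\{0,1,2\}$ with $d\equiv n\pmod2$. The components of the ends span a primitive sublattice. So there is a class $\ell_1$ of degree $n$, orthogonal to $u$ and $u^*$, that at each end has degree one on $d$ outer curves and degree zero on the others. Given $\sigma\in\Z$, choose $b$ such that $\ell=\ell_1+u+bu^*$ has square $2\sigma$. Let $L$ be the line bundle of class $\ell$ on the K3 surface $J[\ell]$. The \textbf{block} $X$ is obtained from $J[\ell]$ by contracting all outer curves. We write $\bar L$ for the image of $L$.
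\end{construction}

By Lemma \ref{lem:twist}, a divisor class of degree zero on $J[\ell]$ is a divisor class on $J$, so it is a combination of components of the ends. For any divisor class $R$ this applies to $nR-(R\cdot F)L$. Pairing with $u^*$ shows that $n$ divides $R\cdot F$. Thus $L$ and the components of the ends generate $\Pic J[\ell]$, and $X$ has Picard number two. Let $N$ be the class of the form $\bar L-cF$ with $N^2=0$.

\begin{lem}\label{lem:nef}
The class $N$ is nef on $X$ in each of the following cases:
\begin{enumerate}
\item there is one end, and $\sigma=0$;
\item there are two ends, both with $d\leq1$, and $\sigma\not\equiv-1\pmod n$.
\end{enumerate}
Consequently $N+cF$ is ample for every $c>0$.
\end{lem}

\begin{proof}
Otherwise $X$ contains an irreducible horizontal curve $\bar R$ with $\bar R^2<0$. Its strict transform $R$ is a $(-2)$-curve. Write $R$ as $xL$, with $x\geq1$, plus a combination of components of the ends. Let $y$ be the sum of the coefficients of the central components, so that $\bar R\equiv x\bar L+\frac y2F$. Let $\bar d$ be the sum of the numbers $d$, and let $\mu$ be the sum of $(R\cdot G)^2$ over the outer curves $G$. Then $\bar L^2=2\sigma+\bar d/2$ and $\bar R^2=-2+\mu/2$. Hence $\mu\leq3$ and
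\begin{equation}\label{eq:root}
x\bigl(x(4\sigma+\bar d)+2yn\bigr)=\mu-4\in\{-1,-2,-3,-4\}.
\end{equation}
Moreover, $\mu$ is the number of outer curves with $R\cdot G$ odd. Modulo two, $R\cdot G$ is $x\,L\cdot G$ plus the coefficient of the adjacent central component.

\emph{Case (i).} Here $x\leq4$ and $y<0$. If $x$ is even, then $\mu\leq3$ forces $y$ to be even. So $xd+2yn\leq8-4n\leq-4$, contradicting \eqref{eq:root}. If $x=1$, then $2n\leq4+d$, which is impossible as $n\geq3$ and $d\equiv n\pmod2$. If $x=3$, then $3d+2yn=-1$. This gives $d=1$ and $yn=-2$, again impossible.

\emph{Case (ii).} The bound $\mu\leq3$ forces both central coefficients to be even, so $y=2y'$. If $n$ is even, then $\bar d=\mu=0$, and \eqref{eq:root} reads $x(x\sigma+y'n)=-1$. If $n$ is odd and $x$ is even, then $\bar d=2$ and $\mu=0$, but the left side of \eqref{eq:root} is divisible by $8$. If $n$ and $x$ are odd, then $\bar d=\mu=2$, and \eqref{eq:root} reads $x(x(2\sigma+1)+2y'n)=-1$. Both remaining equations give $x=1$ and $\sigma\equiv-1\pmod n$, which was excluded.
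\end{proof}

We need a normal form near an end. Let $\tau_0$ be its period. Let $\cE$ be the universal elliptic curve over a small disc around $\tau_0$, and put $\Theta=\cO_\cE(n\cdot0)$. Near the end, $X$ is the quotient of the pullback of $\cE$ under $\tau=\tau_0+s^2$ by an involution with four fixed points. The sheaf $\bar L$ consists of the invariants of an equivariant line bundle, on which the involution acts by $(-1)^{L\cdot G}$ at the fixed point corresponding to $G$.

After a translation, this line bundle is $\Theta$. After rescaling it, the involution is $(s\mapsto-s,\iota)$, where $\iota$ is an involution of $(\cE,\Theta)$ that acts on $\cE$ by
\[
\xi\mapsto h-\xi,\qquad h\in\cE[n].
\]
Further translations by $n$-torsion points change $h$ by arbitrary elements of $2\cE[n]$. For even $n$, the four signs agree exactly when $h\in2\cE[n]$. So, for every $n$,
\begin{equation}\label{eq:h}
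h\in2\cE[n]\quad\text{if and only if}\quad d\leq1.
\end{equation}
This local model does not depend on $\sigma$. Indeed, the twist takes place away from the ends, and near an end two line bundles with the same multidegree differ by a translation.

\subsection{Smoothing a chain of blocks}

\begin{construction}\label{con:chain}
Fix a type with $\chi\geq5$ and $m\mid n$. Take a chain of blocks $X_1,\dots,X_{\chi-1}$ with parameters $\sigma_i$. The first and the last are as in Lemma \ref{lem:nef}(i), and the others are as in Lemma \ref{lem:nef}(ii). Choose them so that adjacent ends have the same $j$-value. Fix elements of orders $m_1,\dots,m_k$ in $(\Z/n)^2$. If their sum is not divisible by two, give the end of $X_1$ the value $d=2$. In all other cases, and at all other ends, take $d\leq1$.

We describe the smoothing at the junction of $X_1$ and $X_2$. At the other junctions we do the same with $g=k=0$.

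Let $\iota,\iota'$ be the involutions of $(\cE,\Theta)$ belonging to the two ends. By \eqref{eq:h}, we can arrange that $h-h'+\sum P_i=0$ for points $P_i\in\cE[n]$ of order $m_i$. Lift the translation by $P_i$ to an automorphism $\gamma_i$ of $(\cE,\Theta)$ of order $m_i$. Then
\[
\iota\,\iota'\,\gamma_1\cdots\gamma_k\,\gamma_0=1
\]
for a scalar $\gamma_0$. These elements generate a finite group $\mathsf G$. Indeed, they act on $\cE$ through a finite group, and their determinants on the direct image of $\Theta$ are roots of unity.

Blow up the point $(\tau_0,0)$ of a bidisc with coordinates $(\tau,\eps)$. Take the double cover branched along the strict transforms of $2g+2$ general lines through this point. For $\eps\neq0$, its fibre is a curve of genus $g$ with two boundary circles. For $\eps=0$, it consists of two copies of the $\tau$-disc joined by a smooth compact curve $C_0$ of genus $g$. Choose disjoint sections $p_0,\dots,p_k$ through $C_0$, away from the nodes.

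The relation above defines an admissible $\mathsf G$-cover of the central fibre, with monodromy $\iota,\iota'$ at the nodes and $\gamma_i$ at $p_i$. After extracting a square root of $\eps$, it extends to an admissible cover $Z$ of the family \cite{ACV}. Form the quotient of $Z\times_\tau\cE$ by $\mathsf G$, with the sheaf of invariants of $\Theta$. Near the two boundary circles this family is independent of $\eps$ and agrees with the local models of the blocks.

We glue these pieces to the constant families formed by the blocks with neighbourhoods of their ends removed. The result is a proper family $\cX\to\cC\to\Delta$ over a disc, with a reflexive sheaf $\cL$ of rank one. Both $\cX$ and $\cC$ have only quotient singularities. So $\cL$ and the components of the central fibre are $\Q$-Cartier.
\end{construction}

\begin{thm}\label{thm:ample}
Let $I$ be the invariants of a marked elliptic surface with $\chi\geq5$ and primitive degree $n/t\geq3$. Then the general non-isotrivial member of $\cM(I)$ is polarised if and only if $L^2>0$.
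\end{thm}

\begin{proof}
The condition is necessary. For the converse, Theorem \ref{thm:main}(ii) reduces us to finding one non-isotrivial example. A class $t\ell_0+v$ is numerically $t(\ell_0+cF)$ with $c\in\Q$. It therefore suffices to prove the following for $n\geq3$ divisible by $m$. \emph{Given an integer of the parity in Proposition \ref{prop:existence}(i) and $c\in\Q$, there is a non-isotrivial marked surface $(S,L)$ of the given type, of degree $n$ and divisibility one, whose square is this integer, and on which $L+cF$ is ample if its square is positive.}

Let $(S,L)$ be a fibre of Construction \ref{con:chain} close to the central one. It is a smooth non-isotrivial elliptic surface over a curve of genus $g$. Its fibres are irreducible, and the multiple ones are of type $m_iI_0$. Its Euler number is $2\cdot18+12(\chi-3)=12\chi$, so it has the given type.

The class $u^*$ of a block is orthogonal to the components of the ends, so it is represented by a cycle disjoint from them. This cycle persists in $S$, where it has degree zero and meets $L$ with intersection number one. Hence $L$ has divisibility one.

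The central fibre consists of the blocks and of one surface for each junction. The latter is a finite quotient of $Z_0\times E$, where $Z_0$ covers $C_0$ and $E$ is the central fibre of $\cE$. The pullback of $\cL$ to $Z_0\times E$ is $\cO_E(n\cdot0)$ twisted by fibres over $p_0$. Together with Lemma \ref{lem:nef}, this shows that on each component $Y$ of the central fibre
\[
\cL|_Y\equiv N_Y+c_YF,\qquad N_Y^2=0,
\]
where $N_Y+c'F$ is ample for all $c'>0$. It follows that
\[
L^2=2n\textstyle\sum_Yc_Y=2\sum_i\sigma_i+\text{const},
\]
where the constant depends only on the local models, and not on the $\sigma_i$. There are $\chi-3\geq2$ blocks with two ends, and each of their parameters only has to avoid one residue class modulo $n\geq3$. So $\sum\sigma_i$ takes every integer value, and $L^2$ takes every value of the permitted parity.

Finally, suppose that $(L+cF)^2>0$, that is, $c+\sum c_Y>0$. Add to $\cL$ the pullback of $c$ times a section of $\cC\to\Delta$. The central fibre of $\cC$ is connected. By adding a rational combination of the components $Y$, we can therefore redistribute the coefficients of $F$ arbitrarily, keeping their sum fixed. This does not change the class on $S$. If all coefficients are positive, the class is ample on the central fibre, and hence on $S$.
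\end{proof}

\begin{rem}
The proof shows that, on the very general non-isotrivial member, the class $L-\frac{L^2}{2n}F$ of square zero is nef. Some hypotheses are needed for this. If $n/t=1$, there is a section of square $-\chi$. On a K3 surface with $L^2\equiv-2\pmod{2n}$, Riemann--Roch gives an effective class $L-bF$ of square $-2$. We do not claim that the bound $\chi\geq5$ is optimal. Outside the range of Theorem \ref{thm:ample}, the proof of Corollary \ref{cor:polarised} gives ampleness for $L^2>n^2\chi$.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{The number of deformation classes}

Tensoring $L$ with line bundles from the base identifies different moduli spaces, and only finitely many remain.

\begin{cor}\label{cor:count}
Fix a type with $p_g>0$ and a degree $n$ divisible by $m$. Up to tensoring with $f^*\Pic C$, the number of deformation classes of marked surfaces is
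\[
\sum_{t\mid n/m}\frac nt\,|T/tT|.
\]
\end{cor}

\begin{proof}
Fix $t$. There are $|V/tV|=t\,|T/tT|$ residues. For each of them, $L^2$ ranges over a coset of $2t^2\Z$, by Proposition \ref{prop:existence}. Adding $tF$ preserves the residue and increases $L^2$ by $2tn$, which leaves $n\,|T/tT|$ classes. On these, adding $F$ generates a free action of $\Z/t$.
\end{proof}

Without multiple fibres this is the sum of the divisors of $n$, in agreement with the count over $\PP^1$ in \cite{Lan}. For rational elliptic surfaces with a section, the classes correspond instead to the Weyl group orbits on $E_8/nE_8$. By the theory of the affine Weyl group, these are counted by the non-negative solutions of
\[
c_0+2c_1+3c_2+4c_3+5c_4+6c_5+4c_6+2c_7+3c_8=n.
\]
Table \ref{tab:count} shows that the additional invariant for $p_g=0$ is needed from degree three on.

\begin{table}[ht]
\caption{Deformation classes up to line bundles from the base}\label{tab:count}
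\begin{tabular}{lcccccc}
\toprule
degree $n$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
$p_g=0$, no multiple fibre & 1 & 3 & 5 & 10 & 15 & 27\\
$p_g>0$, no multiple fibre & 1 & 3 & 4 & 7 & 6 & 12\\
$p_g>0$, two double fibres & 0 & 2 & 0 & 8 & 0 & 8\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Relative degree two}

Let $n=2$, and suppose that there are $k\geq1$ double fibres. Then $a=t=1$. So the marked surfaces of \cite{RUZ} are classified up to deformation by $g$, $\chi$, $k$ and $L^2$, subject only to $L^2\equiv k\pmod2$. Over $\PP^1$, each stack $\cM(I)$ is irreducible with $10\chi+k-2$ moduli. For Halphen surfaces of index two this number is nine, as in \cite{MZ}.

\subsection{Enriques surfaces}

These have type $(0,1;2,2)$. Consider a half-pencil $D$ that is a bisection, and the class $R+F_1$, where $R$ is a bisection with $R^2=-2$. Both are markings of degree two and square zero, so they are deformation equivalent. An explicit deformation between the two is given in \cite[Section 8]{RUZ}.

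In degree four, the markings $2D$ and $2D+K_S$ are numerically equivalent and both have divisibility two. Their residues are $0$ and $F_1-F_2$, so they are not deformation equivalent. This is the known splitting of the moduli spaces of Enriques surfaces with a numerically $2$-divisible polarisation \cite{Knu}. The factor $|T/tT|$ in Corollary \ref{cor:count} is its counterpart for elliptic surfaces with $p_g>0$.

\end{document}
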